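\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Linf}{\mathcal{L}_\infty}
\newcommand{\Sep}{\mathfrak{B}}

\begin{document}

\title[Kadets components of $\Linf$-spaces]{Kadets components of $\Linf$-spaces, with an application to the Gromov--Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the separable $\Linf$-spaces, and in particular the separable $C(K)$ spaces, according to their connected components for the Kadets distance. In infinite dimensions a complete invariant is the Szlenk index, rounded up to an ordinal of the form $\omega^{\omega^\beta}$. The same invariant decides which Banach spaces can be added to an $\Linf$-space without changing its component. At the lowest level this identifies the component of $c_0$, as asked by Kalton and Ostrovskii.

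The main tool is an isometric embedding of any space with separable dual into a space that is joined, by an arbitrarily short path, to a space of continuous functions on a countable set. We also show that all the components above merge into one for the Gromov--Hausdorff distance.
\end{abstract}

\maketitle

\section{Introduction}

The Kadets distance~\cite{kadets,ko,ostrovskii} compares Banach spaces that need not be isomorphic. One embeds $X$ and $Y$ isometrically in a third space and measures the Hausdorff distance between their unit balls. The infimum over all such embeddings is $d_K(X,Y)$. Complex interpolation scales are continuous for this distance, and reflexivity, nontrivial type and the containment of $\ell_1$ survive small perturbations. A connected component therefore records what cannot be changed by deforming a space continuously.

Kalton and Ostrovskii~\cite[Section~5]{ko} determined the component of $\ell_1$, which contains $C[0,1]$. They asked for the components of $c_0$ and $\ell_2$, and noted that the former contains every infinite-dimensional subspace of $c_0$. We treat the whole scale of spaces from $c_0$ to $C[0,1]$.

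Let $\lambda(X)$ be the least ordinal of the form $\omega^{\omega^\beta}$ that is at least the Szlenk index $\Sz(X)$, with $\lambda(X)=\infty$ if $X^*$ is not separable. Let $X$ be separable, and let $U$, $V$ be separable infinite-dimensional $\Linf$-spaces. We prove the following.
\begin{enumerate}[(1)]
\item $U$ and $V$ lie in the same component iff $\lambda(U)=\lambda(V)$ (Theorem~\ref{th:class}).
\item $X\oplus U$ lies in the component of $U$ iff $\lambda(X)\le\lambda(U)$ (Theorem~\ref{th:absorb}).
\item $X$ lies in the component of $c_0$ iff $\Sz(X)\le\omega$ and $X$ has a quotient isomorphic to $c_0$ (Corollary~\ref{cor:c0}).
\end{enumerate}
In each case the spaces are even joined by a path.

The necessity of these conditions is the easier half. For sufficiency we need paths that create subspaces not present at the start. For example, (3) puts $c_0\oplus\ell_2$ in the component of $c_0$, although $\ell_2$ is not a quotient of a subspace of $c_0$.

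Our paths consist of kernels. Given $X$ with separable dual, we build an exact sequence
$$
0\longrightarrow C\longrightarrow H\stackrel{q}{\longrightarrow}Q\longrightarrow 0
$$
in which $C$ is a space of continuous functions on a countable set and $H$ contains $X$. The restriction of $q$ to $X$ has norm at most $\eps$. The crucial point is that this restriction extends to an operator $R:H\to Q$ of norm at most $\eps$. Then $\theta\mapsto\ker(q-\theta R)$ is a path from $C$ to a space containing $X$.

\subsection*{The level of generality}
Scalars are real. In (2) and (3) nothing is assumed of $X$ beyond separability. When $\omega<\lambda(U)<\infty$ we do not describe every member of the component of $U$, and Example~\ref{ex:higher} shows that the obvious analogue of (3) fails. We do not consider the component of $\ell_2$.

\subsection*{The structure of the paper}
Section~\ref{sec:kadets} collects rules for constructing paths, and Section~\ref{sec:szlenk} shows that $\lambda$ is locally constant. In Section~\ref{sec:forests} we decompose function spaces of large rank into pieces of small rank. Section~\ref{sec:embedding} contains the embedding theorem, from which the main results follow in Section~\ref{sec:components}. We give examples in Section~\ref{sec:examples} and turn to the Gromov--Hausdorff distance in Section~\ref{sec:gh}.

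\subsection*{Related work}
The deformation of $X$ into $Y\oplus X/Y$ is classical, see~\cite[Section~5]{ostrovskii}. We combine it with Pe\l czy\'nski's decomposition method.

Zippin~\cite{zippin} used the Szlenk derivation to approximate a space with separable dual, from one side, by continuous functions on a countable compact space; see also~\cite{benyamini}. Theorem~\ref{th:embed} is a two-sided form of his lemma, and our forest of functionals follows his idea. Freeman, Odell and Schlumprecht~\cite{fos} embedded every space with separable dual into an isomorphic predual of $\ell_1$, using the method of Bourgain and Delbaen~\cite{bd}. Their device of rescaling a small functional and decomposing it again is the model for our operator $R$. Neither construction supplies a path. To pass from $C(K)$ to general $\Linf$-spaces we use a theorem of Alspach and Benyamini~\cite{ab}.

\section{The Kadets distance}\label{sec:kadets}

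Subspaces are closed, and $B_X$ is the closed unit ball of $X$. We write $X\cong Y$ for isomorphism, $X\oplus Y$ for the sum with the maximum norm, and $c_0(X)$ for the $c_0$-sum of countably many copies of $X$. A \emph{subquotient} is a quotient of a subspace.

\begin{definition}
For subspaces $X$, $Y$ of a Banach space $Z$, the \emph{gap} $\Lambda(X,Y)$ is the Hausdorff distance between $B_X$ and $B_Y$. The \emph{Kadets distance} $d_K(X,Y)$ is the infimum of the gaps over all linear isometric embeddings of $X$ and $Y$ into a common Banach space.
\end{definition}

\begin{notation}
We denote by $\Sep$ the set of isometry classes of separable Banach spaces, with the pseudometric $d_K$. Components are connected components of $\Sep$. We write $X\sim Y$ if a continuous path in $\Sep$ joins $X$ to $Y$.
\end{notation}

\begin{remark}\label{rem:sep}
Spaces at distance less than $1/2$ have the same density character~\cite[6.23]{ostrovskii}. Hence a continuous path of Banach spaces that starts in $\Sep$ stays in $\Sep$.
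\end{remark}

Call an operator $q:H\to Q$ \emph{$b$-open} if every $u\in Q$ has a preimage of norm at most $b\|u\|$.

\begin{lemma}\label{lem:kernels}
If $q,q':H\to Q$ are $b$-open, then $\Lambda(\ker q,\ker q')\le 2b\|q-q'\|$.
\end{lemma}
\begin{proof}
Put $\eta=b\|q-q'\|$ and let $h\in B_{\ker q}$. Choose $h'$ with $q'h'=q'h$ and $\|h'\|\le\eta$. Then $h-h'\in\ker q'$ has norm at most $1+\eta$, so it is within $\eta$ of $B_{\ker q'}$. The other direction is symmetric.
\end{proof}

\begin{lemma}\label{lem:rules}
The following hold in $\Sep$.
\begin{enumerate}[\em(1)]
\item If $X\cong Y$, then $X\sim Y$.
\item If $X\sim Y$, then $X\oplus Z\sim Y\oplus Z$, $c_0(X)\sim c_0(Y)$ and $\ell_1(X)\sim\ell_1(Y)$.
\item If $Y$ is a subspace of $X$, then $X\sim Y\oplus X/Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given an isomorphism $S:X\to Y$, apply Lemma~\ref{lem:kernels} to the operators $q_\theta(x,y)=\theta Sx-(1-\theta)y$ from $X\oplus Y$ to $Y$, for $0\le\theta\le1$. They are uniformly open, and the kernels at the endpoints are $X$ and $Y$.

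(2) If $\Lambda(X,Y)<\delta$, then for each $x\in X$ there is $y\in Y$ with $\|y\|\le\|x\|$ and $\|x-y\|\le\delta\|x\|$, and vice versa. Applying this in each coordinate shows that none of the three operations increases $d_K$.

(3) Let $\pi$ be the quotient map. Apply Lemma~\ref{lem:kernels} to the $2$-open operators $q_\theta(x,u)=\pi x-\theta u$ from $X\oplus X/Y$ to $X/Y$. The kernel of $q_0$ is $Y\oplus X/Y$, and that of $q_1$ is isometric to $X$.
\end{proof}

\begin{definition}
Let $U,X\in\Sep$. We say that $U$ \emph{absorbs} $X$ if $X\oplus U\sim U$.
\end{definition}

\begin{lemma}\label{lem:ideal}
Suppose that $U\cong c_0(U)$ or $U\cong\ell_1(U)$. The class of spaces absorbed by $U$ contains $U$ and is closed under $\sim$, subspaces and quotients. If it contains a subspace $Y$ of $X$ and the quotient $X/Y$, then it contains $X$.
\end{lemma}
\begin{proof}
We treat $c_0$-sums, since the proof for $\ell_1$-sums is the same. We have $U\oplus U\cong U$, so $U$ is absorbed. Closure under $\sim$ and the last assertion follow at once from Lemma~\ref{lem:rules}.

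Let $Z$ be absorbed, let $Y\subseteq Z$, and put $V=c_0(Y\oplus Z/Y)$. Then
$$
V\oplus U\sim c_0(Z)\oplus U\cong c_0(Z\oplus U)\sim c_0(U)\cong U .
$$
If $X$ is $Y$ or $Z/Y$, then $X\oplus V\cong V$. Hence $X\oplus U\sim X\oplus V\oplus U\cong V\oplus U\sim U$.
\end{proof}

\begin{lemma}\label{lem:subquot}
If $U\cong U\oplus U$ and $U$ is isomorphic to a subquotient of $X\in\Sep$, then $X\sim X\oplus U$.
\end{lemma}
\begin{proof}
Two applications of Lemma~\ref{lem:rules}(3) give $X\sim X'\oplus U$ for some $X'$. Thus $X\sim X'\oplus U\oplus U\sim X\oplus U$.
\end{proof}

\begin{example}\label{ex:l1}
Every separable space is a quotient of $\ell_1$, so $\ell_1$ absorbs all of $\Sep$. By Lemma~\ref{lem:subquot}, $X\sim\ell_1$ whenever $X\in\Sep$ has $\ell_1$ as a subquotient. This is the case settled in~\cite{ko}.
\end{example}

\section{The Szlenk index}\label{sec:szlenk}

Let $L\subseteq X^*$ be weak$^*$ compact. We write $s_\eps(L)$ for the set of those $f\in L$ such that $V\cap L$ has norm diameter greater than $\eps$ for every weak$^*$ open $V\ni f$. Iterating, with intersections at limit stages, gives weak$^*$ compact sets $s_\eps^\alpha(L)$.

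The least $\alpha$ with $s^\alpha_\eps(B_{X^*})=\emptyset$ is $\Sz(X,\eps)$. It is a successor by compactness, and we set it to $\infty$ if there is no such $\alpha$. Put $\Sz(X)=\sup_{\eps>0}\Sz(X,\eps)$.

We use the following standard facts, see~\cite{lancien}. The index $\Sz$ is an isomorphic invariant and does not increase on passing to subspaces. For separable $X$ it is countable if $X^*$ is separable, and $\infty$ otherwise. If $X$ is infinite-dimensional and $X^*$ is separable, then $\Sz(X)$ is a limit ordinal.

The ordinals $\omega^{\omega^\beta}$ are exactly the infinite ordinals closed under multiplication. For $\xi\ge2$, the least one above $\xi$ is $\xi^\omega=\sup_n\xi^n$.

\begin{lemma}\label{lem:lambda}
Let $0<\eps<1$ and $\mu=\omega^{\omega^\beta}$. Then $\lambda(X)\le\mu$ iff $\Sz(X,\eps)<\mu$.
\end{lemma}
\begin{proof}
If $\Sz(X)\le\mu$, then the successor $\Sz(X,\eps)$ is less than $\mu$. The converse follows from Lancien's submultiplicativity inequality~\cite{lancien}, whose proof we recall.

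Let $\xi=\Sz(X,\eps)<\mu$. If $f\in L\setminus s_\eta(L)$, then $V\cap L\subseteq f+\eta B_{X^*}$ for some weak$^*$ open $V\ni f$. Hence
$$
V\cap s^\xi_{\eps\eta}(L)\subseteq f+\eta\, s_\eps^\xi(B_{X^*})=\emptyset .
$$
Thus $s^\xi_{\eps\eta}(L)\subseteq s_\eta(L)$, and induction gives $\Sz(X,\eps\eta)\le\xi\cdot\Sz(X,\eta)$. Therefore $\Sz(X,\eps^n)\le\xi^n<\mu$ for all $n$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $X,Y\in\Sep$ and $d_K(X,Y)<1/16$. Then $\lambda(X)=\lambda(Y)$. Moreover, $X$ has a quotient isomorphic to $c_0$ iff $Y$ does.
\end{proposition}
\begin{proof}
Assume $X,Y\subseteq Z$ with $\Lambda(X,Y)<1/16$. Every $F\in Z^*$ satisfies
\begin{equation}\label{eq:restrict}
\|F|_Y\|\ge\|F|_X\|-\|F\|/16 .
\end{equation}
Let $L_\alpha$ be the weak$^*$ compact set of all $F\in B_{Z^*}$ with $F|_Y\in s^\alpha_{1/8}(B_{Y^*})$. We claim that every $f\in s^\alpha_{1/2}(B_{X^*})$ has an extension in $L_\alpha$. For $\alpha=0$ this is the Hahn--Banach theorem, and limit stages follow by compactness.

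Let $f\in s^{\alpha+1}_{1/2}(B_{X^*})$. There is a net $(f_i)$ in $s^\alpha_{1/2}(B_{X^*})$ converging weak$^*$ to $f$, with $\|f_i-f\|>1/4$. Choose extensions $F_i\in L_\alpha$, and pass to a subnet converging weak$^*$ to some $F\in L_\alpha$. Then $F$ extends $f$, and $\|(F_i-F)|_Y\|>1/8$ by~\eqref{eq:restrict}. Hence $F\in L_{\alpha+1}$, which proves the claim.

It follows that $\Sz(X,1/2)\le\Sz(Y,1/8)$. Lemma~\ref{lem:lambda} gives $\lambda(X)\le\lambda(Y)$, and equality holds by symmetry.

A separable space has a quotient isomorphic to $c_0$ iff its dual contains $\ell_1$~\cite{jr}. If $X^*$ contains $\ell_1$, then by James's theorem~\cite{james} there are $f_n\in B_{X^*}$ with $\|\sum a_nf_n\|\ge\frac12\sum|a_n|$ for all finitely supported $(a_n)$. Extend them to $F_n\in B_{Z^*}$. By~\eqref{eq:restrict}, the restrictions $F_n|_Y$ satisfy the same estimate with $7/16$ in place of $1/2$.
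\end{proof}

\section{The forests}\label{sec:forests}

\begin{notation}
For a countable ordinal $\xi\ge2$ put $C_\xi=C[0,\omega^\xi]$. By~\cite{bp} we have $C_2\cong c_0$ and $c_0(C_\xi)\cong C_\xi$. By~\cite{samuel} we have $\Sz(C_\xi)=\xi\cdot\omega$. Hence
$$
\lambda(C_\xi)=\xi^\omega .
$$
\end{notation}

\begin{definition}
A \emph{forest} is a countable poset $T$ with no infinite chain, in which the predecessors of each node form a chain. Minimal nodes are \emph{roots}, maximal nodes are \emph{leaves}, and immediate successors are \emph{children}. The \emph{rank} of a node $s$ is $r(s)=\sup\{r(t)+1:t>s\}$.

Let $T_s=\{t:t\ge s\}$ and let $e_s$ be its indicator function. We denote by $C(T)$ the closed linear span of all the $e_s$ in $\ell_\infty(T)$.
\end{definition}

\begin{remark}\label{rem:finite}
Let $G\subseteq T$ be finite. A function $h$ on $T$ is a linear combination of the $e_s$ with $s\in G$ iff $h(t)$ depends only on the largest node $s\le t$ in $G$, and vanishes when there is none.
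\end{remark}

\begin{lemma}\label{lem:small}
If all ranks in $T$ are less than $\xi$, then $C(T)$ embeds in $c_0(C_\xi)$.
\end{lemma}
\begin{proof}
Give $T$ the Hausdorff topology generated by the sets $T_s$ and their complements. Each neighbourhood of $s$ contains $T_t$ for all but finitely many children $t$ of $s$. By induction on rank, $T_s$ is compact and $s$ has Cantor--Bendixson rank at most $r(s)$.

By the Stone--Weierstrass theorem, $C(T)$ is the $c_0$-sum, over the roots $s$, of the spaces of continuous functions on $T_s$. By the Mazurkiewicz--Sierpi\'nski theorem~\cite{ms}, each $T_s$ is homeomorphic to a clopen initial interval of $[0,\omega^\xi]$.
\end{proof}

\begin{proposition}\label{prop:forest}
If all ranks in $T$ are less than $\xi^n$ for some integer $n\ge1$, then $C_\xi$ absorbs $C(T)$.
\end{proposition}
\begin{proof}
For $n=1$ use Lemmas~\ref{lem:small} and~\ref{lem:ideal}. Suppose the claim holds for $n$, and let all ranks in $T$ be less than $\xi\cdot\xi^n$. Write
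$$
r(t)=\xi\cdot a(t)+b(t),\qquad a(t)<\xi^n,\quad b(t)<\xi .
$$
Let $S$ consist of the roots and of those nodes at which $a$ is smaller than at the parent, with the order inherited from $T$. Let $T'=T\setminus S$, where $t\le't'$ means that $t\le t'$ and the interval $[t,t']$ misses $S$. Both are forests.

The function $a$ is strictly decreasing on $S$, and $b$ is strictly decreasing on $T'$. So ranks are less than $\xi^n$ in $S$ and less than $\xi$ in $T'$. Therefore $C_\xi$ absorbs $C(S)$ and $C(T')$.

Let $A\subseteq C(T)$ be the closed span of the $e_s$ with $s\in S$. Let $\pi t$ be the largest node $s\le t$ in $S$. Every $h\in A$ satisfies $h=h\circ\pi$, so $A$ is isometric to $C(S)$. By Lemma~\ref{lem:ideal} it remains to embed $C(T)/A$ in $C(T')$.

Define $(\rho h)(t)=h(t)-h(\pi t)$ for $t\in T'$. The operator $\rho$ kills $e_s$ for $s\in S$, and sends $e_t$ for $t\in T'$ to the corresponding generator of $C(T')$. Hence it maps $C(T)$ into $C(T')$, and $\|\rho h\|\le2\dist(h,A)$.

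Conversely, let $h$ be a combination of the $e_s$ with $s$ in a finite downward closed set $G$. Let $t_G$ be the largest node $s\le t$ in $G$. Put $k(t)=h(\pi t_G)$, and $k(t)=0$ if $t_G$ does not exist. Then $k\in A$ by Remark~\ref{rem:finite} applied to $G\cap S$. Each difference $h(t)-k(t)$ is either $0$ or $(\rho h)(t_G)$. Thus $\dist(h,A)\le\|\rho h\|$, and this extends to all $h\in C(T)$ by density.
\end{proof}

\section{The embedding via kernels}\label{sec:embedding}

We first present $C(T)$ as a kernel. We then label a forest by functionals on $X$, and use the labels to perturb the kernel. A family of numbers indexed by a countable set \emph{tends to $0$} if, for each $\eta>0$, only finitely many of them exceed $\eta$ in modulus.

\subsection*{The exact sequence}
Suppose that a forest $T$ is the disjoint union of subforests $T^0,T^1,\dots$, where each $T^m$ is the union of the sets $T_s$ over finitely many roots $s$. Let $N$ be the set of nodes that are not leaves. Suppose that every $t\in N$ has infinitely many children, listed as $t1,t2,\dots$.

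Write $\osc(h,T_t)=\sup\{|h(s)-h(s')|:s,s'\in T_t\}$. Let $H$ be the closed subspace of $\ell_\infty(T)$ consisting of those $h$ such that
\begin{enumerate}[(1)]
\item $\sup_{T^m}|h|\to0$ as $m\to\infty$, and
\item the family $(\osc(h,T_t))_{t\in T}$ tends to $0$.
\end{enumerate}
Let $Q$ be the $c_0$-sum, indexed by $N$, of copies of $\ell_\infty/c_0$. Writing $[v_n]_n$ for the class of a bounded sequence, define
$$
q:H\to Q,\qquad (qh)_t=[h(tn)-h(t)]_n .
$$
Condition (2) ensures that $qh\in Q$.

\begin{lemma}\label{lem:exact}
The kernel of $q$ is $C(T)$, and $q$ is $b$-open for every $b>1$.
\end{lemma}
\begin{proof}
Each $e_s$ lies in $H$ and is killed by $q$. Conversely, let $h\in\ker q$ and $\eta>0$. Write $t^-$ for the parent of $t$, with the convention $h(t^-)=0$ when $t$ is a root. Consider the nodes $t$ with
$$
\sup_{T_t}|h-h(t^-)|>\eta .
$$
Finitely many of them are roots, by (1). The others have finitely many parents, by (2). Each parent has finitely many such children, by (2) and $qh=0$. Hence all these nodes lie in a finite downward closed set $G$.

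The function $t\mapsto h(t_G)$, taken to be $0$ where $t_G$ does not exist, belongs to $C(T)$ by Remark~\ref{rem:finite}. It agrees with $h$ on $G$. At $t\notin G$ it differs from $h$ by at most $\eta$, as one sees by considering the least node $s\le t$ outside $G$. Thus $h\in C(T)$.

Now let $u\in Q$ be supported on a finite set $F\subseteq N$. For $t\in F$ choose a representative $v_t$ of $u_t$ with $\|v_t\|_\infty\le\|u\|$. Arrange that $v_t(n)=0$ for the finitely many $n$ such that $T_{tn}$ meets $F$. Define pointwise
$$
h=\sum_{t\in F}\sum_n v_t(n)\,e_{tn}.
$$
The sets $T_{tn}$ with $v_t(n)\ne0$ are pairwise disjoint, because $tn<t'n'$ implies $t'\in T_{tn}$. So $\|h\|\le\|u\|$.

The function $h$ vanishes on all but finitely many $T^m$, and is constant on each $T_s$ that misses $F$. Hence $h\in H$. Finally, $h(tn)-h(t)$ equals $v_t(n)$ for $t\in F$ and $0$ otherwise, so $qh=u$.

An arbitrary $u\in Q$ is a sum of finitely supported vectors whose norms add up to at most $b\|u\|$. The last assertion follows.
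\end{proof}

\subsection*{The forest of functionals}
Fix a nonzero separable space $X$ and $0<\eps<1$, and suppose that $\xi=\Sz(X,\eps)$ is countable. Write $B=B_{X^*}$. Choose a dense sequence $(x_k)$ in $B_X$ and put
$$
|f|=\sum_{k\ge1}2^{-k}|f(x_k)|,\qquad B_m=\{f\in B:|f|\le2^{-m}\}.
$$
The norm $|\cdot|$ induces the weak$^*$ topology on bounded sets, and $B_0=B$. In the next lemma, compactness, density and distances refer to $|\cdot|$. The \emph{width} of a set is its diameter for $|\cdot|$.

\begin{lemma}\label{lem:labels}
There are a forest $T=\bigcup_mT^m$ as above, with all ranks at most $\xi$, and functionals $g_t\in B$ for $t\in T$, such that:
\begin{enumerate}[\em(1)]
\item $\{g_t:t\in T^m\}$ is a dense subset of $B_m$ for each $m$;
\item the widths $w_t$ of the sets $\{g_s:s\ge t\}$ tend to $0$;
\item $\dist(g_{tn}-g_t,\eps B)\to0$ as $n\to\infty$, for each $t\in N$.
\end{enumerate}
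\end{lemma}
\begin{proof}
Put $B^\alpha=s_\eps^\alpha(B)$. For nonempty compact $L\subseteq B$, let $o(L)<\xi$ be the largest $\alpha$ such that $L$ meets $B^\alpha$, and put $L^\top=L\cap B^{o(L)}$. Call $L$ \emph{good} if $L^\top$ has diameter at most $\eps$ in the norm of $X^*$.

Every compact $A\subseteq B$ is a finite union of good sets of arbitrarily small width. Indeed, let $f\in A$ and $\alpha=o(\{f\})$. There is a weak$^*$ open $V\ni f$ such that $V\cap B^\alpha$ has norm diameter at most $\eps$. This $V$ misses $B^{\alpha+1}$. So every sufficiently small closed neighbourhood of $f$ in $A$ is good, and compactness applies.

Next, let $L$ be good and not a singleton. For each $k\ge0$ write the compact set
$$
\{f\in L:2^{-k}\le\dist(f,L^\top)\le2^{1-k}\}
$$
as a finite union of good sets of width at most $2^{-k}$. Add to all these sets the singletons of an infinite sequence dense in $L^\top$, repetitions being allowed. Enumerate the result as $L_1,L_2,\dots$. Then:
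\begin{itemize}
\item $\bigcup_nL_n$ is a dense subset of $L$;
\item the width of $L_n$ and $\sup_{f\in L_n}\dist(f,L^\top)$ both tend to $0$;
\item each $L_n$ is a singleton or satisfies $o(L_n)<o(L)$.
\end{itemize}

We now build $T$ together with a good set $L_t$ for each node $t$. The roots of $T^m$ correspond to finitely many good sets with union $B_m$. A node $t$ is a leaf if $L_t$ is a singleton. Otherwise its children $tn$ carry the sets $(L_t)_n$. There is no infinite chain, and induction gives $r(t)\le o(L_t)+1\le\xi$. Choose any $g_t\in L_t^\top$.

By induction on rank, $\{g_s:s\ge t\}$ is a dense subset of $L_t$. This gives (1).

For $\eta>0$, the nodes $t$ such that $L_t$ has width greater than $\eta$ form a downward closed set. It has finitely many roots, is finitely branching, and has no infinite chain. By K\"onig's lemma it is finite, which gives (2).

Finally, $\dist(g_{tn},L_t^\top)\to0$ and $L_t^\top\subseteq g_t+\eps B$. This gives (3).
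\end{proof}

\subsection*{The perturbation}

\begin{theorem}[\bf The embedding theorem]\label{th:embed}
Let $X$ have separable dual and let $0<\eps<1$. There are a forest $T$, with all ranks at most $\Sz(X,\eps)$, and a separable space $W$ containing $X$ isometrically, such that
$$
W\sim C(T)\qquad\text{and}\qquad d_K(W,C(T))\le\frac{2\eps}{1-\eps}.
$$
\end{theorem}
\begin{proof}
We may assume $X\ne0$. Take $T$ and $(g_t)$ from Lemma~\ref{lem:labels}, and form $q:H\to Q$. Define $(Jx)(t)=g_t(x)$. For fixed $x$, the map $f\mapsto f(x)$ is uniformly continuous on $(B,|\cdot|)$. Hence (1) and (2) of Lemma~\ref{lem:labels} show that $Jx\in H$. Since the $g_t$ are weak$^*$ dense in $B$, the map $J:X\to H$ is an isometry.

For $t\in N$ and $n\ge1$, let $d_{t,n}$ be a point of $\eps B$ that is $|\cdot|$-nearest to $g_{tn}-g_t$. As $0\in\eps B$, we have
$$
|d_{t,n}|\le2|g_{tn}-g_t|\le2w_t .
$$
The $w_t$ tend to $0$ and $B_0=B$. So there is a finite-to-one map $m:N\to\{0,1,2,\dots\}$ such that $\eps^{-1}d_{t,n}\in B_{m(t)}$ for all $t$ and $n$. By Lemma~\ref{lem:labels}(1) we may choose nodes
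$$
p(t,n)\in T^{m(t)}\quad\text{with}\quad |g_{p(t,n)}-\eps^{-1}d_{t,n}|\le1/n .
$$
By Lemma~\ref{lem:labels}(3), for each $t\in N$,
\begin{equation}\label{eq:key}
g_{tn}-g_t-\eps g_{p(t,n)}\longrightarrow0\quad\text{weak$^*$, as }n\to\infty .
\end{equation}

Define
$$
R:H\to Q,\qquad (Rh)_t=\eps\,[h(p(t,n))]_n .
$$
We have $\|(Rh)_t\|\le\eps\sup_{T^{m(t)}}|h|$, and these numbers tend to $0$ because $m$ is finite-to-one. So $R$ does map into $Q$, and $\|R\|\le\eps$. By~\eqref{eq:key} we have $qJ=RJ$.

Put $W_\theta=\ker(q-\theta R)$ for $0\le\theta\le1$. Then $W_0=C(T)$ and $W_1\supseteq JX$.

Let $1<b<1/\eps$. For $u\in Q$, Lemma~\ref{lem:exact} gives $h$ with $qh=u$ and $\|h\|\le b\|u\|$, whence $\|u-(q-\theta R)h\|\le b\eps\|u\|$. Iterating shows that $q-\theta R$ is $b/(1-b\eps)$-open. Apply Lemma~\ref{lem:kernels} and let $b\to1$ to obtain
$$
\Lambda(W_\theta,W_{\theta'})\le\frac{2\eps}{1-\eps}\,|\theta-\theta'| .
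$$
All the $W_\theta$ are separable by Remark~\ref{rem:sep}. Take $W=W_1$.
\end{proof}

\section{The components}\label{sec:components}

\begin{proposition}\label{prop:CK}
If $X\in\Sep$ and $\lambda(X)\le\lambda(C_\xi)$, then $C_\xi$ absorbs $X$. If in addition $C_\xi$ is isomorphic to a subquotient of $X$, then $X\sim C_\xi$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lambda}, $\Sz(X,1/2)<\xi^n$ for some $n$. Apply Theorem~\ref{th:embed} with $\eps=1/2$. By Proposition~\ref{prop:forest}, $C_\xi$ absorbs $C(T)$. By Lemma~\ref{lem:ideal} it absorbs $W$, and hence the subspace $X$. Under the additional hypothesis, Lemma~\ref{lem:subquot} gives $X\sim X\oplus C_\xi\sim C_\xi$.
\end{proof}

Recall that $U$ is an \emph{$\Linf$-space} if there is a constant $c$ such that every finite-dimensional subspace of $U$ lies in a subspace $c$-isomorphic to some $\ell_\infty^n$. Every $C(K)$ is such a space. We need one fact about them.

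\begin{theorem}[Alspach and Benyamini~\cite{ab}]\label{th:ab}
Let $U$ be a separable $\Linf$-space. If $U^*$ is separable and $2\le\xi<\Sz(U)$, then $U$ has a quotient isomorphic to $C_\xi$. If $U^*$ is not separable, then $U$ has a quotient isomorphic to $C[0,1]$.
\end{theorem}

The second assertion is older and is recalled in~\cite{ab}. The first is stated there in terms of the $\eps$-Szlenk index. For spaces with separable dual, Szlenk's original derivation and ours dominate each other up to a change of $\eps$, see~\cite{lancien}.

\begin{theorem}[\bf The classification theorem]\label{th:class}
For separable infinite-dimensional $\Linf$-spaces $U$ and $V$, the following are equivalent:
\begin{enumerate}[\em(1)]
\item $U\sim V$.
\item $U$ and $V$ lie in the same component.
\item $\lambda(U)=\lambda(V)$.
\end{enumerate}
Each such space lies in the component of exactly one of
$$
c_0,\qquad C\bigl[0,\omega^{\omega^{\omega^\gamma}}\bigr]\quad(0\le\gamma<\omega_1),\qquad C[0,1].
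$$
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:stable}. Assume (3).

If the common value is $\infty$, then both spaces have $\ell_1$ as a subquotient, by Theorem~\ref{th:ab}. So $U\sim\ell_1\sim V$ by Example~\ref{ex:l1}.

Otherwise put $\xi=\max\{2,\Sz(U,1/2)\}$. This is a successor, so $\xi<\Sz(U)$. By Lemma~\ref{lem:lambda}, $\lambda(U)=\xi^\omega=\lambda(C_\xi)$. Theorem~\ref{th:ab} and Proposition~\ref{prop:CK} give $U\sim C_\xi$. In the same way $V\sim C_\zeta$ for some $\zeta$ with $\lambda(C_\zeta)=\lambda(C_\xi)$. The spaces $C_\xi$ and $C_\zeta$ absorb each other, so
$$
U\sim C_\xi\sim C_\xi\oplus C_\zeta\sim C_\zeta\sim V .
$$

Finally, the values of $\xi^\omega$ for countable $\xi\ge2$ are $\omega$ and the ordinals $\omega^{\omega^{\gamma+1}}$ with $\gamma<\omega_1$. They are attained at $\xi=2$ and at $\xi=\omega^{\omega^\gamma}$, respectively.
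\end{proof}

\begin{theorem}[\bf The absorption theorem]\label{th:absorb}
Let $U$ be a separable infinite-dimensional $\Linf$-space. For $X\in\Sep$, the following are equivalent:
\begin{enumerate}[\em(1)]
\item $X\oplus U\sim U$.
\item $X$ embeds in some member of the component of $U$.
\item $\lambda(X)\le\lambda(U)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Since $\lambda$ is constant on components and does not increase on passing to subspaces, (2) implies (3).

Assume (3). By the preceding proof, $U\sim U'$ where $U'$ is $\ell_1$ or some $C_\xi$. The space $U'$ absorbs $X$, by Example~\ref{ex:l1} or Proposition~\ref{prop:CK}. Hence $X\oplus U\sim X\oplus U'\sim U'\sim U$.
\end{proof}

At the lowest level, the sufficient condition of Proposition~\ref{prop:CK} is also necessary.

\begin{corollary}\label{cor:c0}
The component of $c_0$ consists exactly of the separable spaces $X$ that satisfy $\Sz(X)\le\omega$ and have a quotient isomorphic to $c_0$. It is open, closed and path connected.
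\end{corollary}
\begin{proof}
This class contains $c_0$. It is open and closed by Proposition~\ref{prop:stable}. It is path connected by Proposition~\ref{prop:CK} with $\xi=2$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The spaces $C[0,\omega^{\omega^n}]$, for $n=1,2,\dots$, have distinct Szlenk indices $\omega^{n+1}$. They all have $\lambda=\omega^\omega$, so they lie in one component. That component contains neither $c_0$ nor $C[0,\omega^{\omega^\omega}]$. Thus the Szlenk index itself is not constant on components.
\end{example}

\begin{example}
Superreflexive spaces have Szlenk index at most $\omega$. Hence $c_0\oplus X\sim c_0$ for every separable superreflexive $X$. In particular, the component of $c_0$ contains spaces that do not embed in $c_0$.
\end{example}

\begin{example}
The Bourgain--Delbaen spaces with separable dual~\cite{bd} are $\Linf$-spaces containing no copy of $c_0$. They have Szlenk index $\omega$~\cite{alspach}, so each is joined to $c_0$ by a path. Likewise, the hereditarily indecomposable $\Linf$-space of Argyros and Haydon~\cite{ah} is joined by a path to a $C(K)$ space with $K$ countable.
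\end{example}

\begin{example}\label{ex:higher}
The two invariants of Proposition~\ref{prop:stable} do not determine the component in general. Let $V$ be the $\ell_2$-sum of the spaces $\ell_1^n(\ell_2)$, and let $X=V\oplus c_0$. Since $\Sz(\ell_1^n(\ell_2),1/2)>n$, we have $\lambda(X)=\lambda(C_\xi)$ for some infinite $\xi$. Both $X$ and $C_\xi$ have $c_0$ as a quotient.

The space $V$ has the Banach--Saks property~\cite{partington}, so $X$ has no spreading model equivalent to the basis of $\ell_1$. On the other hand, $C_\xi$ contains Schreier's space and has such a spreading model. The absence of these spreading models is the alternate-signs Banach--Saks property, which is stable for $d_K$~\cite[Section~6]{ostrovskii}. So $X$ and $C_\xi$ lie in different components.
\end{example}

\section{The Gromov--Hausdorff distance}\label{sec:gh}

Let $d_{GH}(X,Y)$ be the Gromov--Hausdorff distance between the metric spaces $B_X$ and $B_Y$. Then $d_{GH}\le d_K$. Kalton and Ostrovskii~\cite{ko} ask whether the separable infinite-dimensional spaces are connected for $d_{GH}$. We do not settle this, but we show that none of the $\aleph_1$ components of Theorem~\ref{th:class} remains separate.

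\begin{theorem}\label{th:gh}
Suppose that $X\in\Sep$ has a subquotient isomorphic to $c_0$ or to some $\ell_p$ with $1\le p<\infty$. Then a $d_{GH}$-continuous path joins $X$ to $\ell_1$. This applies to every separable infinite-dimensional $\Linf$-space.
\end{theorem}
\begin{proof}
First, $X\sim X\oplus\ell_p$ for some $p$. If $\ell_p$ is a subquotient, this is Lemma~\ref{lem:subquot}. If $c_0$ is a subquotient, then by the same lemma and Theorem~\ref{th:absorb},
$$
X\sim X\oplus c_0\sim X\oplus c_0\oplus\ell_2\sim X\oplus\ell_2 .
$$

Next, $p\mapsto\ell_p$ is $d_{GH}$-continuous on $[1,\infty)$. We use the Mazur map, as is done for $p=1$ in~\cite[Section~3]{ko}. Put $Ma=\operatorname{sgn}(a)|a|^{p/r}$. By homogeneity and compactness, all real $a$, $b$ satisfy
$$
\bigl|\,|a-b|^p-|Ma-Mb|^r\bigr|\le\eta(r)\,(|a|^p+|b|^p),
$$
where $\eta(r)\to0$ as $r\to p$. Applied coordinatewise, $M$ is a bijection $B_{\ell_p}\to B_{\ell_r}$ with
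$$
\bigl|\,\|x-y\|_p^p-\|Mx-My\|_r^r\bigr|\le2\eta(r).
$$
All the distances involved are at most $2$. Hence $M$ changes them by an amount that tends to $0$ uniformly as $r\to p$.

The ball of $X\oplus\ell_r$ is $B_X\times B_{\ell_r}$ with the maximum metric. Therefore $r\mapsto X\oplus\ell_r$ is $d_{GH}$-continuous, and it joins $X\oplus\ell_p$ to $X\oplus\ell_1$. Finally, $X\oplus\ell_1\sim\ell_1$ by Example~\ref{ex:l1}.

The last assertion holds because these $\Linf$-spaces have $c_0$ as a subquotient, by Theorem~\ref{th:ab}.
\end{proof}

\section{Conclusion}

A single ordinal $\lambda$ determines the Kadets component of a separable infinite-dimensional $\Linf$-space (Theorem~\ref{th:class}), and also the spaces that embed in members of that component (Theorem~\ref{th:absorb}). Both results rest on Theorem~\ref{th:embed}, which turns the Szlenk derivation at one scale $\eps<1$ into a path.

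Two questions remain. The first is to describe all members of the component of $C[0,\omega^\omega]$. By Example~\ref{ex:higher}, this needs a further invariant. The second is whether Theorem~\ref{th:gh} extends to spaces that have no subquotient isomorphic to $c_0$ or to any $\ell_p$.

\begin{thebibliography}{99}

\bibitem{alspach} D.~Alspach, The dual of the Bourgain--Delbaen space, \emph{Israel J. Math.} 117 (2000), 239--259.

\bibitem{ab} D.~Alspach and Y.~Benyamini, $C(K)$ quotients of separable $\Linf$ spaces, \emph{Israel J. Math.} 32 (1979), 145--160.

\bibitem{ah} S.~A.~Argyros and R.~G.~Haydon, A hereditarily indecomposable $\Linf$-space that solves the scalar-plus-compact problem, \emph{Acta Math.} 206 (2011), 1--54.

\bibitem{benyamini} Y.~Benyamini, An extension theorem for separable Banach spaces, \emph{Israel J. Math.} 29 (1978), 24--30.

\bibitem{bp} C.~Bessaga and A.~Pe\l czy\'nski, Spaces of continuous functions IV, \emph{Studia Math.} 19 (1960), 53--62.

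\bibitem{bd} J.~Bourgain and F.~Delbaen, A class of special $\Linf$ spaces, \emph{Acta Math.} 145 (1980), 155--176.

\bibitem{fos} D.~Freeman, E.~Odell and Th.~Schlumprecht, The universality of $\ell_1$ as a dual space, \emph{Math. Ann.} 351 (2011), 149--186.

\bibitem{james} R.~C.~James, Uniformly non-square Banach spaces, \emph{Ann. of Math.} 80 (1964), 542--550.

\bibitem{jr} W.~B.~Johnson and H.~P.~Rosenthal, On $w^*$-basic sequences and their applications to the study of Banach spaces, \emph{Studia Math.} 43 (1972), 77--92.

\bibitem{kadets} M.~I.~Kadets, Note on the gap between subspaces, \emph{Funct. Anal. Appl.} 9 (1975), 156--157.

\bibitem{ko} N.~J.~Kalton and M.~I.~Ostrovskii, Distances between Banach spaces, \emph{Forum Math.} 11 (1999), 17--48; arXiv:math/9709211.

\bibitem{lancien} G.~Lancien, A survey on the Szlenk index and some of its applications, \emph{Rev. R. Acad. Cienc. Ser. A Mat.} 100 (2006), 209--235.

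\bibitem{ms} S.~Mazurkiewicz and W.~Sierpi\'nski, Contribution \`a la topologie des ensembles d\'enombrables, \emph{Fund. Math.} 1 (1920), 17--27.

\bibitem{ostrovskii} M.~I.~Ostrovskii, Topologies on the set of all subspaces of a Banach space and related questions of Banach space geometry, \emph{Quaestiones Math.} 17 (1994), 259--319; arXiv:math/9303202.

\bibitem{partington} J.~R.~Partington, On the Banach--Saks property, \emph{Math. Proc. Cambridge Philos. Soc.} 82 (1977), 369--374.

\bibitem{samuel} C.~Samuel, Indice de Szlenk des $C(K)$, in \emph{S\'eminaire de G\'eom\'etrie des Espaces de Banach (Paris, 1983)}, Publ. Math. Univ. Paris VII, 1984, 81--91.

\bibitem{zippin} M.~Zippin, The separable extension problem, \emph{Israel J. Math.} 26 (1977), 372--387.

\end{thebibliography}

\end{document}
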